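\documentclass[reqno,12pt]{amsart}
\usepackage[letterpaper,hmargin=1in,vmargin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\Hc{\mathcal{H}}
\newcommand\Nc{\mathcal{N}}
\newcommand\Pc{\mathcal{P}}
\newcommand\Oh{\mathcal{O}}
\newcommand\la{\langle}
\newcommand\ra{\rangle}
\newcommand\D{\partial}
\newcommand\eps{\varepsilon}
\newcommand\loc{\mathrm{loc}}
\DeclareMathOperator\re{Re}
\DeclareMathOperator\im{Im}
\DeclareMathOperator\Dom{Dom}
\DeclareMathOperator\ran{ran}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\title{The optimal resolvent bound implied by a resonance free region}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider an arbitrary self-adjoint, semibounded, compactly supported perturbation of the Laplacian in odd dimension $n\ge3$. If there are no resonances within distance $\gamma\le1$ of a large frequency $\lambda$, then the cutoff resolvent at $\lambda$ is $\Oh(\lambda^n\gamma^{-2})$. No Weyl law or compactness is assumed, and both exponents are attained. When the scattering phase obeys the Weyl bound, we show that the estimate $\Oh(\lambda^{n-2})$ of Bony and Petkov is attained too. For black box perturbations in odd dimensions this answers a question of Datchev and Vasy.
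\end{abstract}

\maketitle

\section{Introduction}

A scatterer of fixed size cannot hold a wave for very long unless it has a resonance near the real axis. In this paper we determine how long, in the form of a sharp bound on the cutoff resolvent.

For example, let $P$ be the Neumann Laplacian on any open subset of $\R^3$ containing the complement of a ball. The boundary has no regularity, so there need be no Weyl law and the resolvent need not be locally compact. Suppose only that the cutoff resolvent continues holomorphically to a strip below the real axis. Our main result says that it is then $\Oh(\lambda^3)$ on the real axis, whatever the boundary looks like.

More generally, let $n\ge3$ be odd, let $B\subset\R^n$ be the closed unit ball, and let
\[
\Hc=\Hc_0\oplus L^2(\R^n\setminus B),
\]
where $\Hc_0$ is any Hilbert space. By a \emph{perturbation supported in $B$} we mean a self-adjoint operator $P$ on $\Hc$, bounded below, which extends $-\Delta$ on $C_0^\infty(\R^n\setminus B)$. This is the black box setting of Sj\"ostrand and Zworski \cite{SjZw}, with the compactness and eigenvalue counting hypotheses removed.

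Put $R(z)=(P-z^2)^{-1}$ for $z$ in the upper half plane $\C_+$. Fix $\rho>1$, and let $\chi$ be the projection onto $\Hc_0\oplus L^2(\{1<|x|<\rho\})$. An open set $O\subset\{\re z>0\}$ is \emph{resonance free} if $\chi R(z)\chi$ extends holomorphically from $O\cap\C_+$ to $O$. We write $D(\lambda,\gamma)$ for the open disc with center $\lambda$ and radius $\gamma$. We write $\sigma$ for the scattering phase, which is defined in \S\ref{s:general}.

\begin{thm}\label{t:main}
Let $P$ be a perturbation supported in $B$. There are $C,\lambda_0>0$ such that if $\lambda\ge\lambda_0$, $0<\gamma\le1$, and $D(\lambda,\gamma)$ is resonance free, then
\begin{equation}\label{e:main}
\|\chi R(\lambda)\chi\|\le C\lambda^n\gamma^{-2}.
\end{equation}
Under the same hypotheses,
\begin{equation}\label{e:main2}
\|\chi R(\lambda)\chi\|\le C\lambda^{n-2}+\frac{C}{\lambda\gamma}\Big(1+\big|\sigma(\lambda+\gamma/2)-\sigma(\lambda-\gamma/2)\big|\Big).
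\end{equation}
\end{thm}

In particular a resonance free strip always implies the bound $C\lambda^n$. With $h=1/\lambda$, this reads $\|\chi(h^2P-1-i0)^{-1}\chi\|\le Ch^{-n-2}$. The estimate \eqref{e:main} is sharp in both parameters.

\begin{thm}\label{t:sharp}
For any sequence $\gamma_j\in(0,1]$ there are a perturbation $P\ge0$ supported in $B$, a constant $c>0$, and frequencies $\lambda_j\to\infty$ such that $D(\lambda_j,\gamma_j)$ is resonance free and
\[
\|\chi R(\lambda_j)\chi\|\ge c\lambda_j^n\gamma_j^{-2}.
\]
If every $\gamma_j$ equals $1$, then all of $\{\re z>0,\ \im z>-1\}$ is resonance free.
\end{thm}

For a smooth obstacle, Melrose's Weyl law \cite{Me} bounds the increment of $\sigma$ in \eqref{e:main2} by $C\lambda^{n-1}$. So a resonance free strip gives $\|\chi R(\lambda)\chi\|\le C\lambda^{n-2}$, which is the theorem of Bony and Petkov \cite{BoPe}. This exponent is also sharp among perturbations whose scattering phase obeys the same bound, and not just along a sparse sequence.

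\begin{thm}\label{t:bp}
There is a perturbation $P\ge0$ supported in $B$ with the following properties. The set $\{\re z>0,\ \im z>-1\}$ is resonance free, $\sigma'(\lambda)=\Oh(\lambda^{n-1})$, and for all large $\lambda$
\[
C^{-1}\lambda^{n-2}\le\sup_{\lambda\le\mu\le\lambda+2}\|\chi R(\mu)\chi\|\le C\lambda^{n-2}.
\]
\end{thm}

Polynomial resolvent bounds are the hypothesis under which Datchev and Vasy \cite{DaVa} propagate nontrapping estimates through trapped sets. They recall that by \cite{BoPe} a resonance free strip supplies such a bound for black box perturbations, and they ask for the optimal general bound which a strip implies. Stahn \cite{St} likewise notes that the exponent in \cite{BoPe} was not shown to be optimal. Theorems \ref{t:main}--\ref{t:bp} settle the question for black boxes in odd dimensions. The answer is $\lambda^n$ in general, and $\lambda^{n-2}$ under the Weyl bound.

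Bounds of this type are also what produces resonances from quasimodes. In the work of Tang and Zworski \cite{TaZw}, Stefanov \cite{Ste} and Gannot \cite{Ga}, they come from a polynomial count of the eigenvalues of the black box, and the exponents depend on that count. Theorem \ref{t:main} shows that no count is needed; see \S\ref{s:quasi}.

We stress what is not proved here. The examples are nonlocal inside $B$, although they satisfy the usual compactness hypothesis (Remark \ref{r:compact}). We do not know whether a smooth obstacle or a smooth metric with a resonance free strip can reach $\lambda^{n-2}$. We also do not treat even dimensions, or ends which are not Euclidean.

The idea behind Theorem \ref{t:main} is that causality replaces the Weyl law. At frequency $\lambda$ about $\lambda^{n-1}$ angular channels meet the scatterer. In one channel the reflection coefficient is a bounded holomorphic function. The Blaschke condition then allows at most $\lambda^2/\gamma$ resonances near $\lambda$ at depth $\gamma$, and each delays the wave by $1/\gamma$. This is the mechanism of Fano's limit on broadband matching \cite{Fa}; see \cite{HZ} for recent multichannel sum rules in physics. We implement it for the scattering determinant, whose use for resonances near the real axis follows Petkov and Zworski \cite{PeZw} and \cite{BoPe}. The total delay is at most $\lambda^{n+1}/\gamma^2$, and the resolvent is bounded by the delay divided by $\lambda$.

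For the examples we make a single wave visit a fixed proportion of the channels in turn, and spend the maximal time in each. The difficulty is that a compactly supported perturbation must agree with the free problem at zero energy, to an order which grows with the angular momentum. We arrange this by moving the zeros of a Pad\'e approximant. Realizing matrix functions as abstract scattering matrices is classical, see \cite{BMN,GGK}, and the matching at zero energy is what makes our realization compactly supported.

The paper is organized as follows. In \S\ref{s:def} we reduce the problem to a half line. In \S\ref{s:one} we prove the one channel estimate, and in \S\ref{s:general} we prove Theorem \ref{t:main}. In \S\ref{s:examples} we prove Theorems \ref{t:sharp} and \ref{t:bp}, and in \S\ref{s:further} we give two further consequences.

\section{Definitions and notation}\label{s:def}

\begin{itemize}
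\item We write $z=\mu+iy$. Constants $C,c>0$ may depend on $P$, $n$ and $\rho$. We fix $\Lambda_0\ge2$ so large that $\|R(z)\|\le1/y$ for $z\in\C_+$ with $|z|\ge\Lambda_0$. We also have $\|R(z)\|\le1/(2|\mu|y)$.

\item Let $\Nc=L^2(\mathbb S^{n-1})$, with an orthonormal basis of spherical harmonics $Y_a$ of degrees $\ell_a$. We call $a$ a \emph{channel}, and put
\[
d_a=\ell_a+\tfrac{n-1}2,\qquad JY_a=(-1)^{d_a}Y_a.
\]
The number of channels with $d_a\le d$ is comparable to $d^{n-1}$ for large $d$. The projection onto the channels with $d_a\ge d$ is $\Pi_d$.

\item The \emph{Lax--Phillips transform} \cite{LaPh} is
\[
Uf(s,\omega)=c_n\D_s^{(n-1)/2}\int_{x\cdot\omega=s}f=\sum_ak_a(s)Y_a(\omega).
\]
The function $k_a$ has the parity of $d_a$. The map $U$ is unitary from $L^2(\R^n)$ to $L^2(\R_+;\Nc)$, and it takes $-\Delta$ to $-\D_s^2$ acting on functions of that parity. The free resolvent $R_0(z)$ therefore has kernel
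\begin{equation}\label{e:free}
\frac i{2z}\big(e^{iz|s-s'|}+e^{iz(s+s')}J\big).
\end{equation}

\item We denote by $\Pc_d$ the polynomials of degree less than $d$ having the parity of $d$.
\end{itemize}

The next lemma is classical. We include the proof because the exact degree matters.

\begin{lem}\label{l:radon}
A function $f\in L^2(\R^n)$ vanishes on $\{|x|<r\}$ if and only if $k_a|_{(0,r)}\in\Pc_{d_a}$ for every $a$.
\end{lem}

\begin{proof}
We may work in one channel. For smooth compactly supported $k_a$, the inversion formula is
\[
f(x)=c\int k_a^{((n-1)/2)}(x\cdot\omega)\,Y_a(\omega)\,d\omega.
\]
Since $(x\cdot\omega)^j\perp Y_a$ for $j<\ell_a$, the condition is sufficient for such $k_a$. The general case follows by truncating and mollifying.

Conversely, let $f=f_a(|x|)Y_a$ have compact support in $\{|x|>r\}$. By the Funk--Hecke formula, its Radon transform for $|s|<r$ is
\[
cY_a(\omega)\int f_a(t)\,C_{\ell_a}(s/t)\,(1-s^2/t^2)^{(n-3)/2}\,t^{n-2}\,dt,
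\]
with $C_{\ell_a}$ a Gegenbauer polynomial. This is a polynomial in $s$ of degree at most $\ell_a+n-3$, so $k_a$ has degree at most $d_a-2$. The general case follows by density.
\end{proof}

We identify $L^2(\R^n\setminus B)$ with its image under $U$. The lemma has the following consequences.

\begin{itemize}
\item For $r\ge1$ we have $\Hc=K_r\oplus L^2((r,\infty);\Nc)$, which defines $K_r$. Moreover $\chi\Hc\subset K_\rho$. The \emph{outer part} $u(s)$ of $u\in\Hc$ is its component in $L^2((1,\infty);\Nc)$.

\item Let $\mathcal D$ be the span of the functions $k(s)Y_a$, where $k\in C_0^\infty([0,\infty))$ agrees with an element of $\Pc_{d_a}$ near $[0,1]$. A self-adjoint operator extends $-\Delta$ on $C_0^\infty(\R^n\setminus B)$ if and only if it extends $-\D_s^2$ on $\mathcal D$. Indeed, each of these two spaces lies in the $H^2(\R^n)$ closure of the other.

\item Put $\Hc_\loc=K_\rho\oplus L^2_\loc([\rho,\infty);\Nc)$. We call $u\in\Hc_\loc$ a \emph{solution} of $(P-z^2)u=f$ if the equation holds weakly against all elements of $\Dom P$ whose outer part vanishes for large $s$. Then $-u''-z^2u=f$ for $s>1$, and cutting $u$ off smoothly at large $s$ gives an element of $\Dom P$. If $u,f\in\Hc$, then $u\in\Dom P$. A holomorphic family of solutions remains one under analytic continuation.

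\item For solutions $u,v$ and $r>1$, the symmetry of $P$ gives \emph{Green's formula}
\begin{equation}\label{e:green}
\la Pu,v\ra_{K_r}-\la u,Pv\ra_{K_r}=\la u(r),v'(r)\ra-\la u'(r),v(r)\ra.
\end{equation}
\end{itemize}

\section{The case of one channel}\label{s:one}

Let $\Theta$ be a scalar function, holomorphic with $|\Theta|\le1$ in $\C_+$. Suppose it extends to $D(\lambda,\gamma)$ without zeros and is unimodular on the real diameter. Then $w=-\log|\Theta|$ is nonnegative and superharmonic, and $\D_yw(\lambda)=|\Theta'(\lambda)|$ is the time delay. The following lemma shows that this delay is $\Oh(\lambda^2\gamma^{-2})$. We state it in the form needed for many channels.

\begin{lem}\label{l:potential}
Fix $z_0\in\C_+$ with $|z_0|\ge4\Lambda_0$. Let $\lambda$ be large, let $0<\gamma\le1$, and put
\[
\Omega=\{z\in\C_+:\Lambda_0<|z|<4\lambda\}.
\]
Let $w\ge0$ be superharmonic on $\Omega$. Suppose that $w$ extends harmonically from $D(\lambda,\gamma)\cap\C_+$ to $D(\lambda,\gamma)$, and equals a constant $c_0$ on the real diameter. Then there is $m\ge0$ such that
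\begin{align}
w(z)&\le c_0+Cmy/\gamma, &&z\in D(\lambda,\gamma/2)\cap\C_+,\label{e:w1}\\
cm&\le\gamma\,\D_yw(\mu)+Cc_0, &&\mu\in[\lambda-\gamma/2,\lambda+\gamma/2],\label{e:w2}\\
m&\le C\lambda^2w(z_0)/\gamma.\label{e:w3}
\end{align}
The constants, and how large $\lambda$ must be, depend only on $z_0$ and $\Lambda_0$.
\end{lem}

\begin{proof}
Let $\zeta_\theta=\lambda+\frac34\gamma e^{i\theta}$ and $m=\int_0^\pi w(\zeta_\theta)\sin\theta\,d\theta$. By odd reflection,
\[
w(z)-c_0=\int_0^\pi p(z,\theta)\big(w(\zeta_\theta)-c_0\big)\,d\theta,
\]
where $p(z,\theta)$ is the difference of the Poisson kernels of the disc at $\zeta_\theta$ and $\overline{\zeta_\theta}$. We have $\int p\,d\theta\le1$. For $z\in\C_+$ with $|z-\lambda|\le\gamma/2$, the kernel $p$ is comparable to $(y/\gamma)\sin\theta$. This gives \eqref{e:w1}, \eqref{e:w2}, and also $w(z)\ge cmy/\gamma$ for these $z$.

Put $z_1=\lambda+i\gamma/4$. Then $w\ge cm$ on the circle $|z-z_1|=\gamma/8$. Consider
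\[
G(z)=\log\frac{|z-\overline{z_1}|}{|z-z_1|}=\frac12\log\Big(1+\frac{\gamma y}{|z-z_1|^2}\Big),
\qquad
h(z)=G(z)-\frac{\gamma y}{\lambda^2}\Big(\frac18+\frac{\Lambda_0^2}{|z|^2}\Big).
\]
The function $h$ is harmonic in $\Omega\setminus\{z_1\}$, vanishes on the real axis, and is at most $\log5$ on the small circle. On $|z|=4\lambda$ we have $G\le\gamma y/(8\lambda^2)$, and on $|z|=\Lambda_0$ we have $G\le\gamma y/\lambda^2$. Thus $h\le0$ on both arcs.

By the minimum principle, $w\ge cmh$ in $\Omega$ outside the small circle, after decreasing $c$. Finally $h(z_0)\ge\gamma\im z_0/(4\lambda^2)$ for large $\lambda$, which proves \eqref{e:w3}.
\end{proof}

\section{The general case}\label{s:general}

In this section we prove Theorem \ref{t:main}. The identities in the first two lemmas are versions of standard ones (see \cite[Chapter 4]{DyZw}). We derive them because we have no compactness.

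\begin{lem}\label{l:waves}
Let $z\in\C_+$ with $|z|\ge\Lambda_0$. For each $g\in\Nc$ there is a unique solution $u=\Phi(z)g$ of $(P-z^2)u=0$ of the form
\[
u(s)=e^{-izs}g+e^{izs}S(z)g,\qquad s>\rho.
\]
For $f\in\chi\Hc$ and $s>\rho$ we have $R(z)f(s)=e^{izs}A(z)f$, and
\begin{equation}\label{e:recip}
A(z)=\frac i{2z}\big(\chi\Phi(-\bar z)\big)^*,\qquad S(-\bar z)^*=S(z).
\end{equation}
Moreover
\begin{gather}
\|\chi\Phi(z)\|^2\le\frac{1+y^2/\mu^2}{2y}\,e^{2\rho y}\quad(\mu\ne0),\qquad\|S(z)\|\le e^{Cy},\label{e:bounds}\\
\|(S(z)-J)\Pi_d\|\le Cy^{-1}e^{C|z|-d}.\label{e:tail}
\end{gather}
\end{lem}

\begin{proof}
The difference of two such solutions lies in $\Hc$, so it vanishes. For existence, take $\psi\in C_0^\infty([0,\infty))$ equal to $1$ on $[0,\rho+1]$, and $\chi_0\in C_0^\infty(\{|x|<\rho\})$ equal to $1$ near $B$. Put
\[
e_z(s)=e^{-izs}+e^{izs}J,\qquad v=U^{-1}(\psi e_zg),\qquad F(z)g=[\Delta,\chi_0]v.
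\]
By Lemma \ref{l:radon}, $(\Delta+z^2)v$ vanishes on $\{|x|<\rho+1\}$. Hence
\begin{equation}\label{e:Phi}
\Phi(z)g=(1-\chi_0)v+(1-\psi)e_zg-R(z)F(z)g
\end{equation}
is a solution, and $S(z)=J-A(z)F(z)$. The identities \eqref{e:recip} follow from \eqref{e:green}, applied to the pairs $(R(z)f,\Phi(-\bar z)g')$ and $(\Phi(z)g,\Phi(-\bar z)g')$.

Suppose $g=\Pi_dg$. By Lemma \ref{l:radon}, subtracting from $e_zg$ its Taylor polynomial of degree $d-1$ does not change $v$ on $\{|x|<\rho+1\}$. Therefore
\begin{equation}\label{e:F}
\|v\|_{H^1(\{|x|<\rho\})}+\|F(z)g\|\le Ce^{C|z|-d}\|g\|.
\end{equation}
Since $\|A(z)\|\le Ce^{Cy}\|R(z)\|$, this proves \eqref{e:tail}.

Next apply \eqref{e:green} to the pair $(u,u)$, where $u=\Phi(z)g$. With $a=e^{-izr}g$ and $b=e^{izr}S(z)g$, we obtain
\begin{equation}\label{e:flux}
2y\|u\|_{K_r}^2=\|a\|^2-\|b\|^2-\frac{2y}\mu\im\la a,b\ra.
\end{equation}
Take $r=\rho$. The right side is at most $(1+y^2/\mu^2)\|a\|^2$, which gives the first bound in \eqref{e:bounds}. It is also nonnegative, so $\|b\|\le(1+2y/|\mu|)\|a\|$. This gives the second bound when $|\mu|\ge1$. When $|\mu|<1$ we have $y\ge1$, and the second bound follows from \eqref{e:tail} with $d=0$.
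\end{proof}

\begin{lem}\label{l:cont}
Let $D=D(\lambda,\gamma)$ be resonance free, with $\lambda\ge\Lambda_0+1$ and $\gamma\le1$. Then $R(z)\chi$ and $\Phi(z)$, with values in $\Hc_\loc$, and also $A(z)$ and $S(z)$, continue holomorphically to $D\cup(-D)$. On this set $JS(z)-I$ is of trace class, $S(z)^{-1}=S(-z)$, and
\begin{equation}\label{e:jump}
\Phi(-z)=\Phi(z)S(-z),\qquad R(-z)\chi=R(z)\chi-\Phi(z)S(z)^{-1}A(z).
\end{equation}
In particular $S(\mu)$ is unitary for real $\mu\in D$.
\end{lem}

\begin{proof}
The identity $\chi R(-\bar z)\chi=(\chi R(z)\chi)^*$ continues the cutoff resolvent to $-D$. For $f\in\chi\Hc$,
\[
(1-\chi_0)R(z)f=R_0(z)\big((1-\chi_0)f+[\Delta,\chi_0]\chi R(z)f\big).
\]
The argument of $R_0(z)$ lies in $\chi\Hc$, and it continues by interior elliptic regularity. By \eqref{e:free}, $R(z)f$ continues in $\Hc_\loc$. Hence so do $A$, $\Phi$ and $S=J-AF$. The trace class property follows from \eqref{e:F}.

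For $z\in\C_+$, the solution $\Phi(z)S(-z)g-\Phi(-z)g$ equals $e^{izs}(S(z)S(-z)-I)g$ for $s>\rho$. It lies in $\Hc$, so it vanishes. This holds in both discs, and gives $S(z)^{-1}=S(-z)$ and the first identity in \eqref{e:jump}.

For $\im z<0$, the vector $R(z)f-\Phi(z)S(z)^{-1}A(z)f$ solves $(P-z^2)u=f$ and is a multiple of $e^{-izs}$ for $s>\rho$. It lies in $\Hc$, so it equals $R(-z)f$. Both identities extend by analyticity. Unitarity follows from \eqref{e:recip}.
\end{proof}

The scattering matrix is $JS$. On the real diameter of a resonance free disc we define the scattering phase, up to a constant, by $\sigma=(2\pi i)^{-1}\log\det JS$.

\begin{lem}\label{l:det}
There is $C_1$, independent of $\lambda$, such that
\[
w(z)=C_1(\lambda^{n-1}y+1)-\log|\det JS(z)|
\]
is nonnegative and superharmonic on the set $\Omega$ of Lemma \ref{l:potential}, and $\|S(z)^{-1}\|\le e^{w(z)}$ there.
\end{lem}

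\begin{proof}
By \eqref{e:tail}, the singular values of $JS(z)-I$ satisfy
\[
s_k\le Cy^{-1}\exp\big(C\lambda-ck^{1/(n-1)}\big),\qquad z\in\Omega.
\]
Hence $\sum_{k>k_0}s_k\le C$, where $k_0=C(\lambda+\log(1+1/y))^{n-1}$. By the min-max principle and \eqref{e:bounds}, the $k$th largest eigenvalue of $|S(z)|$ above $1$ is at most $\min(e^{Cy},1+s_k)$. So the product $p_+$ of all eigenvalues above $1$ satisfies
\[
\log p_+\le Cyk_0+C\le C_1(\lambda^{n-1}y+1).
\]
Let $p_-\le1$ be the product of the eigenvalues below $1$. Then $|\det JS|=p_+p_-$, so $\|S^{-1}\|\le1/p_-\le e^w$ and $w\ge0$. The determinant is holomorphic, so $w$ is superharmonic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{t:main}]
We may assume that some disc as in Lemma \ref{l:cont} exists. Then $\det JS$ does not vanish identically, and we fix once and for all $z_0\in\C_+$ with $|z_0|\ge4\Lambda_0$ and $\det JS(z_0)\ne0$.

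Let $D(\lambda,\gamma)$ be resonance free. By Lemmas \ref{l:cont} and \ref{l:det}, we can apply Lemma \ref{l:potential} to $w$, with $c_0=C_1$. We have $w(z_0)\le C\lambda^{n-1}$. By the Cauchy--Riemann equations, $\D_yw(\mu)=C_1\lambda^{n-1}+2\pi\sigma'(\mu)$.

Put $T=(1+m)/\gamma$. From \eqref{e:w3}, and from \eqref{e:w2} averaged in $\mu$, we get
\begin{equation}\label{e:T}
T\le C\lambda^{n+1}\gamma^{-2},\qquad
T\le C\lambda^{n-1}+\frac C\gamma\Big(1+\big|\sigma(\lambda+\gamma/2)-\sigma(\lambda-\gamma/2)\big|\Big).
\end{equation}

Let $\delta=1/(2T)\le\gamma/2$. By \eqref{e:w1} and Lemma \ref{l:det}, $\|S(z)^{-1}\|\le C$ for $z\in\C_+$ with $|z-\lambda|\le\delta$. For such $z$, \eqref{e:jump}, \eqref{e:recip} and \eqref{e:bounds} give
\[
\|\chi R(\bar z)\chi\|=\|\chi R(-z)\chi\|\le\|R(z)\|+\frac C\lambda\|\chi\Phi(z)\|\,\|\chi\Phi(-\bar z)\|\le\frac C{\lambda y}.
\]
Thus $\|\chi R(z)\chi\|\le C/(\lambda|y|)$ on both halves of the circle $|z-\lambda|=\delta$. On that circle $|1-(z-\lambda)^2/\delta^2|=2|y|/\delta$. The maximum principle, applied to $(1-(z-\lambda)^2/\delta^2)\chi R(z)\chi$, now yields
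\begin{equation}\label{e:max}
\|\chi R(\lambda)\chi\|\le\frac C{\lambda\delta}=\frac{2CT}\lambda.
\end{equation}
Together with \eqref{e:T} this proves the theorem.
\end{proof}

\section{Optimality of the estimates}\label{s:examples}

We first construct scalar reflection coefficients which have a long delay at high frequency and are free to high order at zero. We then show that matrix functions of this kind come from perturbations supported in $B$. Finally we link the channels together.

\subsection{Delays which are invisible at zero energy}

By a \emph{symmetric Blaschke product} we mean a finite product
\[
b(z)=\prod_\zeta\frac{1-z/\zeta}{1-z/\bar\zeta},\qquad\zeta\in\C_+,
\]
of even degree, whose zeros are invariant, with multiplicity, under $\zeta\mapsto-\bar\zeta$. Then $b(0)=b(\infty)=1$ and $b(-z)=1/b(z)$. The delay of $b$ at a real point is
\[
\tau_b(\mu)=\frac{b'(\mu)}{ib(\mu)}=\sum_\zeta\frac{2\im\zeta}{|\mu-\zeta|^2}.
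\]

\begin{lem}\label{l:filter}
There are an integer $\kappa\ge4$ and $\eps>0$ with the following property. Let $L\ge4$ be even and put $\Lambda=\kappa L$. Let $b$ be a symmetric Blaschke product whose zeros satisfy $|\zeta|\ge\Lambda$ and $\sum\im\zeta\le\eps\Lambda^2$.

Then there are symmetric Blaschke products $\alpha$ and $\Psi$, with all zeros in $\{\im z\ge3\}$ and with $\tau_\alpha,\tau_\Psi\le1$, such that $\alpha$ and $\beta=b\Psi$ both equal $e^{iz/2}+\Oh(z^{2L+1})$. Moreover
\begin{equation}\label{e:schwarz}
|\log(e^{-iz/2}\alpha)|+|\log(e^{-iz/2}\beta)|\le CL4^{-L},\qquad|z|\le L/8.
\end{equation}
\end{lem}

\begin{proof}
Let $q(\zeta)/q(-\zeta)=e^\zeta+\Oh(\zeta^{2L+1})$ be the diagonal Pad\'e approximant of degree $L$. The zeros of $q$ lie in the open left half plane. By a theorem of Saff and Varga \cite{SaVa}, they satisfy $L/2<|\zeta|<2L+4/3$. Put $\alpha(z)=q(iz/2)/q(-iz/2)$. This is a symmetric Blaschke product, with zeros $z_1,\dots,z_L$ satisfying $L\le|z_j|\le5L$.

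The rational function $\tau_\alpha-\frac12$ has denominator $|q(i\mu/2)|^2$. It vanishes to order $2L$ at $0$ and tends to $-\frac12$ at infinity. Its numerator is therefore a negative multiple of $\mu^{2L}$, so $\tau_\alpha\le\frac12$. Evaluating at $\re z_j$ gives $\im z_j\ge4$.

On $|z|\le\Lambda/2$ write $b=e^{i\varphi}$, where $\varphi$ is odd and real on the real axis. By hypothesis $|\varphi'|\le8\eps$ there.

We obtain the zeros of $\Psi$ by moving those of $\alpha$. Put $r=\Lambda/4$. Let $X$ be the set of odd holomorphic functions $f$ on $\{|t|<r\}$ which are real on the real axis and have supremum norm $\|f\|\le r/16$. For $f\in X$ put $Z(t)=t+f(t)$. On $|t|\le r/2$ we have $|f'|\le1/8$. Take $\kappa$ so large that $5L\le r/16$, and let $\Psi_f$ be the Blaschke product with zeros $Z(z_j)$. It is symmetric, and
\[
\tfrac78\im z_j\le\im Z(z_j)\le\tfrac98\im z_j,\qquad\tfrac78L\le|Z(z_j)|\le6L.
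\]

For $|t|<r$ and $|\zeta|\le r/2$ define
\[
Q_f(t,\zeta)=\log\Big(1+\frac{f(t)-f(\zeta)}{t-\zeta}\Big).
\]
The difference quotient is at most $4\|f\|/r\le1/4$, by the maximum principle in $t$. Since
\[
1-\frac{Z(t)}{Z(\zeta)}=\Big(1-\frac t\zeta\Big)e^{Q_f(t,\zeta)-Q_f(0,\zeta)},
\]
we have $\Psi_f(Z(t))=\alpha(t)e^{iG_f(t)}$, where
\[
iG_f(t)=\sum_{j=1}^L\big(Q_f(t,z_j)-Q_f(t,\bar z_j)-Q_f(0,z_j)+Q_f(0,\bar z_j)\big).
\]
By the symmetry of the $z_j$, the function $G_f$ is odd and real on the real axis. Also $G_0=0$.

For $f,\tilde f\in X$ we have $|Q_f-Q_{\tilde f}|\le6\|f-\tilde f\|/r$. Cauchy's estimate in $\zeta$ and the bound $|z_j-\bar z_j|\le10L$ give
\[
\|G_f-G_{\tilde f}\|\le CL^2r^{-2}\|f-\tilde f\|\le C\kappa^{-2}\|f-\tilde f\|.
\]
Consequently, for large $\kappa$ and small $\eps$, the map $f\mapsto2G_f+2\varphi(t+f(t))$ is a contraction of $X$ into itself. Let $f$ be its fixed point and $\Psi=\Psi_f$. Then
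\[
\beta(Z(t))=\alpha(t)e^{iG_f(t)+i\varphi(Z(t))}=\alpha(t)e^{if(t)/2}=e^{iZ(t)/2}+\Oh(t^{2L+1}).
\]
Since $Z$ is invertible near $0$, this is the required expansion of $\beta$.

A real $\mu$ with $|\mu|\le r/4$ equals $Z(t)$ for some real $t$ with $|t|\le r/2$. The bound $|f'|\le1/8$ then gives $\tau_\Psi(\mu)\le2\tau_\alpha(t)\le1$. For $|\mu|\ge r/4$ we have $\tau_\Psi(\mu)\le CL^2/r^2\le1$.

Finally, the two logarithms in \eqref{e:schwarz} are holomorphic and $\Oh(L)$ on $|z|\le L/4$, and they vanish to order $2L+1$ at $0$. Schwarz's lemma gives \eqref{e:schwarz}.
\end{proof}

\subsection{From reflection matrices to perturbations}

Let $L_j=2^{j+j_0}$, with $j_0$ large. Let $\Nc_j\subset\Nc$ be spanned by some of the channels for which $d_a$ is even and $L_j/2<d_a\le L_j$. These subspaces are mutually orthogonal.

\begin{prop}\label{p:realize}
Let $\Theta_j$ be rational functions with values in the operators on $\Nc_j$. Suppose that
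\begin{enumerate}
\item $\Theta_j$ is contractive in $\C_+$ and unitary on $\R$, with $\Theta_j(-z)=\Theta_j(z)^{-1}$ and $\Theta_j(\infty)=I$;
\item $\Theta_j(z)=e^{2iz}I+\Oh(z^{2L_j+1})$ as $z\to0$;
\item $\|e^{-2iz}\Theta_j(z)-I\|\to0$ as $j\to\infty$, locally uniformly in $\C$.
\end{enumerate}
Then there is a perturbation $P\ge0$ supported in $B$ whose scattering matrix is $e^{-2iz}\Theta_j(z)$ on $\Nc_j$ and $I$ in the other channels. The set
\[
\{z:\re z>0,\ \det\Theta_j(-z)\ne0\text{ for all }j\}
\]
is resonance free, and
\begin{equation}\label{e:lower}
\|\chi R(\mu)\chi\|\ge\frac{\|\Theta_j'(\mu)\|-C}{4\mu},\qquad\mu\ge2L_j.
\end{equation}
\end{prop}

\begin{proof}
\emph{Step 1: one block.} We drop the index $j$ from $\Theta$ and $L$. The rational function $M=i(I-\Theta)(I+\Theta)^{-1}$ is odd, Hermitian on $\R$, and zero at $0$ and $\infty$. It has nonnegative imaginary part in $\C_+$. Hence
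\[
M(z)=z\sum_k\frac{C_k}{E_k-z^2},
\]
with distinct $E_k>0$ and matrices $C_k\ge0$. Put
\[
K=\bigoplus_k\ran C_k,\qquad H=\bigoplus_kE_k,\qquad\Gamma g=\big((C_k/E_k)^{1/2}g\big)_k.
\]
Then $M(z)=z\Gamma^*H(H-z^2)^{-1}\Gamma$, and $\Gamma^*$ is injective on each eigenspace of $H$.

Let $P_j\ge0$ be the operator on $K\oplus L^2((1,\infty);\Nc_j)$ associated with the closed form
\[
\big\|H^{1/2}(\xi-\Gamma u(1))\big\|^2+\int_1^\infty\|u'\|^2\,ds.
\]
It acts by $P_j(\xi\oplus u)=H(\xi-\Gamma u(1))\oplus(-u'')$, with the boundary condition
\[
u'(1)=-\Gamma^*H(\xi-\Gamma u(1)).
\]
For $z\in\C_+$, a solution of $(P_j-z^2)(\xi\oplus u)=0$ has $\xi=H(H-z^2)^{-1}\Gamma u(1)$, and so $u'(1)=-zM(z)u(1)$. This is equivalent to
\[
u(s)=e^{-iz(s-1)}a+e^{iz(s-1)}\Theta(z)a,\qquad a\in\Nc_j.
\]
Thus $S=e^{-2iz}\Theta$ on $\Nc_j$, where $J=I$. The formulas \eqref{e:green} and \eqref{e:flux} hold in this block with $r=1$ as well, and with $K_1=K$.

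\emph{Step 2: the support.} Let $H_0=-\D_s^2$ on $L^2((0,1);\Nc_j)$, with the Neumann condition at $0$ and the Dirichlet condition at $1$. Let $\Gamma_0g$ be the constant function $g$. Then $z\Gamma_0^*H_0(H_0-z^2)^{-1}\Gamma_0=\tan z$. By (2), $M(z)=\tan z+\Oh(z^{2L+1})$. Comparing Taylor coefficients gives
\[
\Gamma^*H^{-k}\Gamma=\Gamma_0^*H_0^{-k}\Gamma_0,\qquad0\le k<L.
\]
The functions $H_0^{-k}\Gamma_0g$ with $k<L/2$ span the space $\Pc_L\otimes\Nc_j$ of even polynomials of degree less than $L$. Therefore
\[
\iota:H_0^{-k}\Gamma_0g\mapsto H^{-k}\Gamma g
\]
defines an isometry from $\Pc_L\otimes\Nc_j\subset L^2((0,1);\Nc_j)$ into $K$.

If $p=\sum_kH_0^{-k}\Gamma_0g_k$, then $p(1)=g_0$. Hence
\[
H(\iota p-\Gamma p(1))=\iota(-p''),\qquad-\Gamma^*\iota(-p'')=\int_0^1p''\,ds=p'(1).
\]
So if $u$ is smooth, compactly supported, and equal to $p$ near $[0,1]$, then $\iota p\oplus u\in\Dom P_j$, and $P_j$ acts on it as $-\D_s^2$.

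Let $P$ be the direct sum of the $P_j$ and of the free operator in the remaining channels. We have $\Pc_{d_a}\subset\Pc_{L_j}$ for the channels in $\Nc_j$. By Lemma \ref{l:radon}, the maps $\iota$ embed $L^2(\R^n\setminus B)$ isometrically in the Hilbert space of $P$, and we let $\Hc_0$ be the orthogonal complement. Since $P$ extends $-\D_s^2$ on $\mathcal D$, it is a perturbation supported in $B$. The projection $\chi$ preserves each block.

\emph{Step 3: the resonances.} Computing the resolvent $R_j(z)$ of $P_j$ on $K_\rho$ amounts to solving a square finite linear system with holomorphic coefficients. So $\chi R_j(z)\chi$ is meromorphic. It can have a pole at $z\ne0$ only if there is a nonzero solution $\xi\oplus e^{izs}g$ of the homogeneous equation.

For real $z$, Green's formula gives $g=0$. Then $H\xi=z^2\xi$ and $\Gamma^*\xi=0$, so $\xi=0$. For $\im z<0$, the solution must be $\Phi(-z)g$, and therefore $\Theta_j(-z)g=0$.

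It remains to obtain uniformity in $j$. Fix a compact subset of $\{\re z>0\}$. For large $j$, condition (3) shows that on a neighborhood of this set $R_j$ has no poles and $S(\pm z)^{-1}$ is bounded on $\Nc_j$, uniformly in $j$. The identities \eqref{e:recip}, \eqref{e:flux} and \eqref{e:jump} hold in each block for all $z$ in question, because $P_j\ge0$. They give $\|\chi R_j(z)\chi\|\le C/|y|$ there.

The maximum principle argument leading to \eqref{e:max} removes the factor $1/|y|$. So the $\chi R_j(z)\chi$ are locally uniformly bounded, and their direct sum is holomorphic on the stated set. The free channels are covered by \eqref{e:free}.

\emph{Step 4: the lower bound.} By \eqref{e:recip} and \eqref{e:jump},
\begin{equation}\label{e:stone}
\chi\big(R(\mu)-R(\mu)^*\big)\chi=\frac i{2\mu}\,\chi\Phi(\mu)\big(\chi\Phi(\mu)\big)^*,
\end{equation}
so $\|\chi R(\mu)\chi\|\ge\|\chi\Phi(\mu)\|^2/(4\mu)$. Let $\xi\oplus u=\Phi(\mu)g$ with $g\in\Nc_j$ and $\|g\|=1$. Divide \eqref{e:flux}, with $r=1$, by $2y$ and let $y\to0$. This gives
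\[
\|\xi\|^2\ge\la-i\Theta^*\Theta'g,g\ra-1/\mu.
\]
The matrix $-i\Theta^*\Theta'$ is nonnegative by (1). So for a suitable $g$ we have $\|\xi\|^2\ge\|\Theta'(\mu)\|-1$. Since $K\ominus\ran\iota\subset\Hc_0$, it is enough to show that $|\la\xi,\iota p\ra|\le C\|p\|$ for $p\in\Pc_L\otimes\Nc_j$.

The polynomial $\tilde p=-\sum_k\mu^{-2k-2}(-\D_s^2)^kp$ is even and satisfies $-\tilde p''-\mu^2\tilde p=p$. We have $\|u(1)\|\le2$ and $\|u'(1)\|\le2\mu$. Green's formula, followed by Duhamel's formula on $[0,1]$, gives
\[
|\la\xi,\iota p\ra|\le2\big(\mu\|\tilde p(1)\|+\|\tilde p'(1)\|\big)\le C\big(\mu\|\tilde p(0)\|+\|p\|\big).
\]
The inequalities of V.~Markov and Nikolskii, applied to each component, give $\|p^{(k)}(0)\|\le CL^{k+1}\|p\|$. Hence $\mu\|\tilde p(0)\|\le C\|p\|$ when $\mu\ge2L$. This proves \eqref{e:lower}.
\end{proof}

\begin{rem}\label{r:compact}
For these operators $\chi(P+1)^{-1}$ is compact, as required in \cite{SjZw}. This is clear in each block and in the free channels, so we need only check that $\|\chi(P_j+1)^{-1}\|\to0$.

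The operator $P_j$ has no eigenvalues, and by \eqref{e:stone} its cutoff spectral density is $(2\pi)^{-1}\chi\Phi(\mu)(\chi\Phi(\mu))^*d\mu$. By \eqref{e:flux} and (3), $\chi\Phi(\mu)$ is bounded on $\Nc_j$ for $\mu$ near $0$, uniformly in $j$. By \eqref{e:Phi}, \eqref{e:F} and Step 3, it tends to $0$ as $j\to\infty$ on compact subsets of $(0,\infty)$. Frequencies above $\mu$ contribute at most $\mu^{-2}$, and the claim follows.
\end{rem}

\subsection{Linking the channels}

Now let $\Nc_j$ contain all channels with $d_a$ even and $L_j/2<d_a\le L_j$. Its dimension $N=N_j$ is comparable to $L_j^{n-1}$. Fix an orthonormal basis $e_1,\dots,e_N$, and let $\alpha,\beta$ be given by Lemma \ref{l:filter} with $L=L_j$ and a product $b=b_j$ to be chosen.

For $1\le k\le N-1$, let $V_k(z)$ multiply $e_k+e_{k+1}$ by $\alpha(z)$ and $e_k-e_{k+1}$ by $\beta(z)$, and let it fix the other basis vectors. Let $V_0$ multiply $e_1$ by $\alpha$, and let $V_N$ multiply $e_N$ by $\alpha$, again fixing the others. Define
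\[
\Theta_j=V_0V_1\cdots V_N\,V_N\cdots V_1V_0.
\]

\begin{lem}\label{l:chain}
The $\Theta_j$ satisfy the hypotheses of Proposition \ref{p:realize}, and $\det\Theta_j=\alpha^{2N+2}\beta^{2N-2}$. If $\mu$ is real and $\beta(\mu)=-\alpha(\mu)$, then
\[
\|\Theta_j'(\mu)\|\ge\tfrac12(N-1)\tau_\beta(\mu).
\]
\end{lem}

\begin{proof}
Property (1) holds for each factor, and it passes to the product because the product is a palindrome. The determinant formula is immediate.

If we replace $\alpha$ and $\beta$ by $e^{iz/2}$, then every factor becomes diagonal and each $e_k$ is multiplied by $e^{iz/2}$ exactly four times. This gives (2). On a fixed compact set, the partial products of these diagonal matrices and their inverses are uniformly bounded. So \eqref{e:schwarz} gives $e^{-2iz}\Theta_j=I+\Oh(NL4^{-L})$, which is (3).

By the product rule, $-i\Theta_j^*\Theta_j'$ is a sum of nonnegative terms $W^*(-iV_k^*V_k')W$. There is one term for each factor, and $W$ is the product of the factors to its right. If $\beta(\mu)=-\alpha(\mu)$, then $V_k(\mu)e_k=\alpha(\mu)e_{k+1}$ for $1\le k\le N-1$. So $V_{k-1}\cdots V_0e_1$ is a unimodular multiple of $e_k$. Each of these $N-1$ factors therefore contributes $\frac12(\tau_\alpha+\tau_\beta)$ to $\la-i\Theta_j^*\Theta_j'e_1,e_1\ra$.
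\end{proof}

Write $\Lambda_j=\kappa L_j$. By Proposition \ref{p:realize} and the symmetry of the zeros, the cutoff resolvent of the resulting operator is holomorphic in $\{\re z>0,\ \im z>-3\}$, except at the complex conjugates of the zeros of the $b_j$.

\begin{proof}[Proof of Theorem \ref{t:sharp}]
Let $b_j$ have zeros $\pm\Lambda_j+i\gamma_j$, each of multiplicity
\[
\nu_j=\lfloor\eps\Lambda_j^2/(2\gamma_j)\rfloor.
\]
We have $\nu_j\ge5$ if $j_0$ is large. On $[\Lambda_j-\gamma_j,\Lambda_j+\gamma_j]$ we have $\tau_\beta\ge\nu_j/\gamma_j$ and $\tau_\alpha\le1$. So the argument of $\beta/\alpha$ increases by more than $2\pi$ on this interval, and there is a point $\lambda_j$ in it with $\beta(\lambda_j)=-\alpha(\lambda_j)$. Lemma \ref{l:chain} and \eqref{e:lower} give
\[
\|\chi R(\lambda_j)\chi\|\ge\frac{cN_j\nu_j}{\lambda_j\gamma_j}\ge c\lambda_j^n\gamma_j^{-2}.
\]
The only possible poles with $\re z>0$ and $\im z>-3$ are the points $\Lambda_k-i\gamma_k$. None of them lies in $D(\lambda_j,\gamma_j)$, and none lies in $\{\im z>-1\}$ if all $\gamma_k=1$.
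\end{proof}

\begin{proof}[Proof of Theorem \ref{t:bp}]
Let $b_j$ have zeros $\pm k+i$, of multiplicity $5$, for every integer $k\in[\Lambda_j,2\Lambda_j]$. The hypothesis of Lemma \ref{l:filter} holds if $j_0$ is large, and there are no poles in $\{\re z>0,\ \im z>-1\}$.

We have $\tau_\beta\le C$ on $\R$, and $\tau_\beta\ge8$ on $[\Lambda_j,2\Lambda_j]$. Since $\tau_\beta-\tau_\alpha>2\pi$ there, every unit subinterval contains a point $\mu$ with $\beta(\mu)=-\alpha(\mu)$. At this point $\|\chi R(\mu)\chi\|\ge cN_j/\mu\ge c\mu^{n-2}$. The intervals $[\Lambda_j,2\Lambda_j]$ cover a half line, so the lower bound follows.

By the determinant formula,
\[
2\pi\sigma'(\lambda)=\sum_j\Big((2N_j+2)\big(\tau_{\alpha_j}(\lambda)-\tfrac12\big)+(2N_j-2)\big(\tau_{\beta_j}(\lambda)-\tfrac12\big)\Big).
\]
By \eqref{e:schwarz} and Cauchy's estimate, the terms with $L_j\ge16\lambda$ add up to $\Oh(1)$. Each of the others is $\Oh(N_j)$, so they add up to $\Oh(\lambda^{n-1})$. The upper bound on the resolvent now follows from \eqref{e:main2}.
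\end{proof}

\section{Further consequences}\label{s:further}

\subsection{Quasimodes}\label{s:quasi}

Let $P$ be any perturbation supported in $B$. Suppose that $\lambda\ge\lambda_0$ and that $u\in\Dom P$ satisfies
\[
\chi u=u,\qquad\|u\|=1,\qquad\|(P-\lambda^2)u\|\le\epsilon.
\]
If $D(\lambda,\gamma)$ is resonance free and $\gamma\le1$, let $z\to\lambda$ in the identity $u=\chi R(z)\chi(P-z^2)u$. By \eqref{e:main}, $\gamma^2\le C\lambda^n\epsilon$.

So once $\lambda^n\epsilon$ is small, the cutoff resolvent fails to continue holomorphically to the disc of radius $C(\lambda^n\epsilon)^{1/2}$ about $\lambda$. When it is meromorphic, this disc contains a resonance. The exponent does not depend on the interior of the black box.

\subsection{Rotation invariant perturbations}

Suppose that $P$ commutes with a unitary action of $O(n)$ which extends the natural action outside $B$. Then the channels cannot be linked, and the sharp bound no longer depends on the dimension:
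\[
\|\chi R(\lambda)\chi\|\le C\lambda\gamma^{-2}.
\]

Indeed, $S(z)$ acts as a scalar $S_\ell(z)$ on the harmonics of degree $\ell$. By \eqref{e:bounds}, the functions $w_\ell=Cy-\log|S_\ell|$ are nonnegative. Since $S(z_0)$ is invertible, $w_\ell(z_0)$ is bounded uniformly in $\ell$. Applying Lemma \ref{l:potential} to each $w_\ell$ shows that the proof of \eqref{e:max} works with $T=C\lambda^2\gamma^{-2}$.

To see that this is attained, apply Proposition \ref{p:realize} with $\Theta_j=\beta^4I$ on the channels with $d_a=L_j$, taking $b_j$ as in the proof of Theorem \ref{t:sharp}. The construction commutes with rotations, and \eqref{e:lower} gives $\|\chi R(\Lambda_j)\chi\|\ge c\Lambda_j\gamma_j^{-2}$.

\end{document}
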